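\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremN}{Theorem}[section]
\newtheorem{propositionN}[theoremN]{Proposition}
\newtheorem{corollaryN}[theoremN]{Corollary}
\newtheorem{lemmaN}[theoremN]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Ind}{Ind}

\title{Coloring the Prime Complexes of Solvable Groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{prime complex} of a finite group $G$ has the prime divisors of $|G|$ as its vertices, and a set of primes is a face if its product is an element order. Gruber, Keller, Lewis, Naughton and Strasser showed that when $G$ is solvable, three colors suffice to color the vertices so that any two primes of the same color form a face. We find the analogue of this theorem in every dimension: $3\log^*k+37$ colors suffice to make any $k$ primes of the same color a face, and $(3-o(1))\log^*k$ colors can be necessary. Here $\log^*$ is the iterated logarithm. In particular, the $N$ primes dividing the order of a solvable group are covered by the orders of $3\log^*N+37$ elements, and no absolute constant will do. We also show that every finite set of positive integers, after multiplication by a suitable common factor, has as its set of divisors the set of element orders of a metabelian group.
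\end{abstract}

\section{Introduction.}

The prime graph of a finite group $G$, which goes back to Gruenberg and Kegel, has the set $\pi(G)$ of prime divisors of $|G|$ as its vertex set, with $p$ joined to $q$ when $pq$ is an element order. For solvable groups, Lucido \cite{Lucido} proved that the complement of this graph has no triangles. Gruber, Keller, Lewis, Naughton and Strasser then found the one remaining restriction.

\begin{theorem}[\cite{GKLNS}]\label{old}
The prime graphs of finite solvable groups are, up to isomorphism, the complements of the triangle-free graphs of chromatic number at most $3$.
\end{theorem}

The prime graph sees primes only two at a time. Write $\pi(g)$ for the set of primes dividing the order of $g$, and call a set of primes a \emph{face} if it lies in $\pi(g)$ for some $g\in G$. The faces form the \emph{prime complex} of $G$, which has been studied by Cameron \cite{Cameron} and by Lee and Rekv\'enyi \cite{LR}. Our aim is to determine what becomes of the coloring condition of Theorem \ref{old} in this complex.

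\begin{definition}
For $k\geq 2$, let $\chi_k(G)$ be the least number of colors needed to color $\pi(G)$ so that every monochromatic set of at most $k$ primes is a face. Let $d(G)$ be the least number of faces whose union is $\pi(G)$.
\end{definition}

Thus $\chi_2(G)\leq 3$ for solvable $G$, and $\chi_k(G)=d(G)$ whenever $k\geq|\pi(G)|$. The invariant $d(G)$ appears in \cite[Prop.~4.1]{Cameron} as the least $d$ for which the prime complex of the direct power $G^d$ is a simplex.

The number $d(G)$ also underlies the work on the $\rho$--$\sigma$ problem for element orders. Let $G$ be solvable, and put $N=|\pi(G)|$ and $\sigma(G)=\max_g|\pi(g)|$, so that $N\leq d(G)\sigma(G)$. Zhang \cite{Zhang} bounded $N$ quadratically in $\sigma(G)$. Keller \cite{KellerLinear} proved that $N\leq(4+o(1))\sigma(G)$ and proposed the $3k$-conjecture, that $N\leq3\sigma(G)$. Jabara and Keller \cite{JK} have recently sharpened the error term. In \cite[Section~3]{GKLNS} the conjecture is proved for groups with minimal prime graphs, by showing in effect that $d(G)\leq3$ for these groups. Keller's method covers the primes larger than $N$ by four faces (see the proof of the chain lemma in \cite{JK}), and repeating it on the remaining primes gives $d(G)=O(\log N/\log\log N)$. All of this suggests that $d(G)$ might be bounded, and we know of no published solvable example with $d(G)>3$.

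We show that $d(G)$ is unbounded, and we find its asymptotic growth. The upper bound does not depend on the number of primes involved in the group.

\begin{theorem}\label{upper}
If $G$ is a solvable group and $k\geq2$, then $\chi_k(G)\leq3\log^*k+37$. In particular, $d(G)\leq3\log^*|\pi(G)|+37$.
\end{theorem}

The matching lower bound holds even for fractional coverings.

\begin{theorem}\label{lower}
For every $n\geq2$ there is a solvable group $G$ of squarefree exponent with
\[
\log^*|\pi(G)|\leq n/3+\log^*n+O(1),
\]
together with positive weights on $\pi(G)$ of total $n$, such that every face has weight at most $1+2/n$. In particular, $d(G)\geq n-1$.
\end{theorem}

\begin{corollary}\label{main}
The maximum of $\chi_k(G)$ over all solvable groups, and the maximum of $d(G)$ over all solvable groups with $|\pi(G)|\leq k$, are both equal to
\[
3\log^*k+O(\log^*\log^*k)\qquad\text{as }k\to\infty.
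\]
\end{corollary}

So the $3k$-conjecture, if the primes are allowed to carry weights, fails with any constant in place of $3$, and the correct factor is $(3+o(1))\log^*N$. We make no claim about equal weights. A second consequence concerns Fitting length. The construction in \cite{GKLNS} realizes every solvable prime graph by a group of Fitting length at most $3$, but no bound on the Fitting length suffices for prime complexes (Corollary \ref{fitting}). Theorem \ref{upper} also gives a bound for arbitrary finite groups in terms of their composition factors (Corollary \ref{general}).

In the last section we ask whether such restrictions persist for high powers of primes. None does.

\begin{theorem}\label{spectra}
Let $n_1,\dots,n_s$ be positive integers with least common multiple $n$, and let $m$ be any positive multiple of $n^{s+1}$. Then there is a finite metabelian group whose element orders are exactly the divisors of $mn_1,\dots,mn_s$.
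\end{theorem}

We close the introduction with our conventions. Groups are finite and logarithms are to base $2$. We put $\tow(0)=1$ and $\tow(t+1)=2^{\tow(t)}$, and $\log^*x$ is the least $t\geq0$ with $x\leq\tow(t)$. All implied constants are absolute. Elementary abelian $p$-groups are regarded as vector spaces over $\F_p$, and $\widehat A$ denotes the group of linear characters of an abelian group $A$.

\section{Coloring.}

In this section we prove Theorem \ref{upper}. Fix a solvable group $G$ with $N=|\pi(G)|\geq1$. We first pass to a $\sigma$-reduced subgroup, a standard step in this subject (see \cite[Lemma~3]{KellerLinear}).

\begin{lemmaN}\label{reduce}
There are an ordering $p_1,\dots,p_N$ of $\pi(G)$ and nontrivial elementary abelian $p_j$-subgroups $V_j\leq G$ such that, for each $j$, the product $H_{j-1}=V_1\cdots V_{j-1}$ is a subgroup which normalizes $V_j$ and acts irreducibly on it.
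\end{lemmaN}

\begin{proof}
Let $M$ be a minimal normal subgroup of $G$, and let $p_N$ be the prime dividing $|M|$. Apply induction to a Hall $p_N'$-subgroup to obtain $V_1,\dots,V_{N-1}$, and let $V_N$ be an irreducible $H_{N-1}$-submodule of $M$.
\end{proof}

We keep these subgroups and identify the prime $p_j$ with the index $j$. Put $D_j=\dim V_j$, and write $i\prec j$ if $i<j$ and $V_i$ acts nontrivially on $V_j$. A set of indices containing no pair $i\prec j$ is a face, since the corresponding subgroups commute.

For $i<j$, the action of $V_i$ on $V_j$ can be diagonalized over $\overline{\F}_{p_j}$. This gives a multiset of $D_j$ linear characters of $V_i$, which we call its \emph{eigencharacters} on $V_j$. The multiset is invariant under $H_{i-1}$. For $v\in V_i$, the codimension of $C_{V_j}(v)$ is the number of eigencharacters that are nontrivial on $v$.

\begin{lemmaN}\label{basic}
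The following statements hold.
\begin{enumerate}
\item[(a)] If $j\prec l$, then $V_j$ acts faithfully on $V_l$, and $D_j\leq D_l$.
\item[(b)] If $j\prec l$, then there are at most $2(\log D_l)^2$ indices $i\prec j$, and each of them has $p_i\leq D_l$.
\item[(c)] If $i_1\prec i_2\prec\dots\prec i_h=l$, then $h\leq2\log(2D_l)+1$.
\end{enumerate}
\end{lemmaN}

\begin{proof}
(a) The proper subgroup $C_{V_j}(V_l)$ of $V_j$ is $H_{j-1}$-invariant, so it is trivial. Hence the $D_l$ eigencharacters generate the dual of $V_j$.

(b) Let $\Omega$ be the $H_{j-1}$-orbit of a nontrivial eigencharacter of $V_j$ on $V_l$. Then $|\Omega|\leq D_l$, and $\Omega$ generates the dual of $V_j$ by irreducibility. So every $V_i$ with $i\prec j$ acts nontrivially on $\Omega$, and in particular $p_i\leq D_l$. The group induced on $\Omega$ embeds in an iterated wreath product of primitive solvable groups whose degrees $n_s$ have product $|\Omega|$. A primitive solvable group of degree $n_s$ lies in $\mathrm{AGL}_a(q)$, where $n_s=q^a$ with $q$ prime. Its order is at most $n_s^{1+a}\leq2^{2(\log n_s)^2}$. Hence the number of primes involved is at most $\sum_s2(\log n_s)^2\leq2(\log|\Omega|)^2$.

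(c) We may assume that $h\geq2$. Put $H=H_{l-1}$. We claim that $V_{i_s}$ lies in the derived term $H^{(s-1)}$ for $s<h$. Suppose this holds for $s$, and that $s+1<h$. Then $H^{(s-1)}$ contains $[V_{i_{s+1}},V_{i_s}]\neq1$, and so it contains $V_{i_{s+1}}$ by irreducibility. The same commutator therefore lies in $H^{(s)}$, and so does $V_{i_{s+1}}$. This proves the claim, which shows that $H/C_H(V_l)$ has derived length at least $h-1$. A solvable completely reducible linear group of degree $D$ has derived length at most $2\log(2D)$ by \cite[Thm.~3.9]{MW}, and (c) follows.
\end{proof}

Subgroups of very large dimension are dealt with by a special case of Keller's counting lemma \cite[Lemma~5]{KellerAsymptotic}. We include the short proof.

\begin{lemmaN}[Keller]\label{count}
A set of at most $k$ indices $j$, all with $D_j\geq2^k$, is a face.
\end{lemmaN}

\begin{proof}
Let $E_1,\dots,E_f$ be elementary abelian subgroups of pairwise coprime orders, such that $E_i$ normalizes $E_j$ for $i<j$ and $\dim E_j\geq2^{f-j}$ for all $j$. It suffices to find pairwise commuting elements $1\neq v_j\in E_j$. For each $j>1$, select $2^{f-j}$ of the eigencharacters of $E_1$ on $E_j$, counted with multiplicity. We have selected $2^{f-1}-1<\dim E_1$ characters in all, so some $v_1\neq1$ lies in all their kernels. Then $\dim C_{E_j}(v_1)\geq2^{f-j}$ for $j>1$, and induction applies to these centralizers.
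\end{proof}

The difficulty lies with the dimensions that are small compared with $k$, where there is no room for this count. For these we use vectors of small support.

Suppose that some index $a$ satisfies $a\prec j$. Choose such an $a$ with $D_a$ as large as possible and, subject to this, with $a$ as large as possible. Put $e_j=D_a$, and let $U_j\cong V_a$ be the image of $V_a$ in $\mathrm{GL}(V_j)$. By Lemma \ref{basic}(a), there is no $b$ with $a\prec b\prec j$. Hence each $V_b$ with $a<b<j$ centralizes $V_a$ or $V_j$. It follows that $U_j$ is normal in the image of $H_{j-1}$, and that it is an irreducible $H_{j-1}$-module of dimension $e_j$. In particular, $C_{V_j}(U_j)=0$.

\begin{definition}
The \emph{blocks} of $V_j$ are the nonzero subspaces $C_{V_j}(M)$, where $M$ is a hyperplane of $U_j$.
\end{definition}

By Maschke's theorem $V_j$ is the direct sum of its blocks. Since $V_j$ is irreducible, $H_{j-1}$ permutes them transitively. The next lemma says that a vector in a block of $V_i$ centralizes nearly all of $V_j$, unless $D_j$ is exponentially large in $e_i$.

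\begin{lemmaN}\label{support}
Suppose that $e_i$ is defined, that $v$ lies in a block of $V_i$, and that $i\prec j$. Then $C_{V_j}(v)$ has codimension at most $D_j(\log D_j)/e_i$ in $V_j$.
\end{lemmaN}

\begin{proof}
Associate to each block $C_{V_i}(M)$ the one-dimensional subspace $M^\perp$ of the dual space $U_i^*$. These subspaces form a single $H_{i-1}$-orbit $\Omega$. Since $U_i^*$ is irreducible, $\Omega$ has $e_i$ linearly independent members. A subspace $L\leq U_i^*$ contains at most $\dim L$ members of any translate of this independent set. Averaging over $H_{i-1}$, we see that the proportion of $\Omega$ lying in $L$ is at most $(\dim L)/e_i$.

Now let $\lambda$ be an eigencharacter of $V_i$ on $V_j$, and let $S$ be its stabilizer in $U_i$. Then $|U_i:S|\leq D_j$, so $\dim S^\perp\leq\log D_j$. Consider a block $B=C_{V_i}(M)$. If there is an element $s\in S\setminus M$, then $C_B(s)\leq C_{V_i}(U_i)=0$, so $B=[B,s]\leq\ker\lambda$. Thus $\lambda$ can be nontrivial on $B$ only if $M^\perp\leq S^\perp$. By the first paragraph, $\lambda$ is nontrivial on a proportion at most $(\log D_j)/e_i$ of the blocks.

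By transitivity, the number of eigencharacters that are nontrivial on a block is the same for all blocks. Counting pairs shows that this number is at most $D_j(\log D_j)/e_i$.
\end{proof}

We can now produce faces with no limit on their number of vertices.

\begin{propositionN}\label{face}
Let $X\geq2$, and let $F$ be a set of indices. Suppose that for every $j\in F$ there are indices $a\prec j\prec l$ with $D_a>4(\log X)^3$ and $D_l\leq X$. Then $F$ is a face.
\end{propositionN}

\begin{proof}
Every $j\in F$ has $e_j>4(\log X)^3$ and $D_j\leq X$. Going through $F$ in increasing order, we choose pairwise commuting elements $v_j\neq1$, each in a block of $V_j$. Let $j\in F$, and let $g\in H_{j-1}$ be the product of the elements already chosen. By Lemma \ref{basic}(b), at most $2(\log X)^2$ of these elements act nontrivially on $V_j$. By Lemma \ref{support}, each has a fixed space of codimension less than $D_j/(4(\log X)^2)$. Hence $\dim C_{V_j}(g)>D_j/2$.

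The element $g$ permutes the blocks of $V_j$. A fixed vector in the sum of an orbit of blocks is determined by its component in any one of them. So the orbits of length at least $2$ together contribute at most $D_j/2$ to $\dim C_{V_j}(g)$. Some $g$-invariant block therefore contains a nontrivial fixed vector $v_j$. The earlier elements commute and have coprime orders, so they are powers of $g$, and they commute with $v_j$.
\end{proof}

Proposition \ref{face} lets us cross an exponential range of dimensions with three colors.

\begin{theoremN}\label{coloring}
If $G$ is solvable and $k\geq2$, then $\chi_k(G)\leq3\log^*k+37$.
\end{theoremN}

\begin{proof}
Put $X_t=(32\tow(t))^3$. Then $\log X_{t+1}=15+3\tow(t)\leq18\tow(t)$, and so
\[
4(\log X_{t+1})^3\leq X_t.
\]
Let $T=\log^*k+1$, so that $X_T\geq2^k$. We use disjoint sets of colors for the following ranges of dimensions.

If $D_j\leq X_0=2^{15}$, color $j$ by the largest number of terms in a chain $i_1\prec\dots\prec i_h=j$. By Lemma \ref{basic}(c) this takes at most $33$ colors. No color class contains a pair $i\prec j$, so each is a face.

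For $0\leq t<T$, let $S_t=\{j:X_t<D_j\leq X_{t+1}\}$. Give one color to those $j\in S_t$ for which no $a\in S_t$ has $a\prec j$. Give a second color to the remaining $j\in S_t$ for which no $l\in S_t$ has $j\prec l$. Neither class contains a pair $i\prec j$, so both are faces. The rest of $S_t$ is a face by Proposition \ref{face} with $X=X_{t+1}$, and it receives a third color.

Finally, give one color to all $j$ with $D_j>X_T$. Any set of at most $k$ of these is a face by Lemma \ref{count}. We have used at most $33+3T+1=3\log^*k+37$ colors.
\end{proof}

\begin{remark}
Suppose that every prime divisor of $|G|$ exceeds $X_s$. By Lemma \ref{basic}(b), the indices with $D_j\leq X_s$ contain no chain of three terms, so two colors suffice for them. The proof then gives $\chi_k(G)\leq3\max\{\log^*k+1-s,\,0\}+3$. Applied to a Hall subgroup, this shows for example that the prime divisors of $|G|$ greater than $\log\log N$ are covered by a bounded number of faces. Keller's argument requires them to be of size comparable to $N$.
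\end{remark}

A Frattini argument, of the kind used for nonsolvable groups in \cite{Zhang,Moreto}, extends the theorem to all finite groups.

\begin{corollaryN}\label{general}
Let $G$ be a finite group and $r\geq1$. Suppose that each nonabelian composition factor $S$ of $G$ has nilpotent Hall subgroups $X_{S,1},\dots,X_{S,r}$ with $\pi(S)=\bigcup_j\pi(X_{S,j})$. Then $\chi_k(G)\leq r(3\log^*k+37)$ for all $k\geq2$.
\end{corollaryN}

\begin{proof}
Make one choice of the $X_{S,j}$ for each isomorphism type $S$, and fix $j$. We claim that $G$ has a solvable subgroup $Y_j$ whose order is divisible by the order of each abelian composition factor of $G$ and by each prime in $\bigcup_S\pi(X_{S,j})$.

Let $M$ be a minimal normal subgroup of $G$, and by induction let $H/M$ be such a subgroup for $G/M$. If $M$ is abelian, take $Y_j=H$. Otherwise $M\cong S^a$ has a nilpotent Hall subgroup $X\cong(X_{S,j})^a$. By Wielandt's theorem \cite{Wielandt}, all subgroups of $M$ of order $|X|$ are conjugate in $M$, so $H=MN_H(X)$. Choose $Y\leq N_H(X)$ minimal subject to $MY=H$. Then $Y\cap M\leq\Phi(Y)$, so $Y$ is solvable, and we take $Y_j=XY$.

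Now $\pi(G)=\bigcup_j\pi(Y_j)$, and we apply Theorem \ref{coloring} to each $Y_j$.
\end{proof}

For example, $r=4$ serves for all the groups $\mathrm{PSL}_2(q)$. Some dependence on the composition factors is necessary, since the primes in $(n/2,n]$ are pairwise nonadjacent in the prime graph of $A_n$.

\section{Sharpness.}

In this section we prove Theorem \ref{lower}. The outline is that of Zykov's construction \cite{Zykov} of triangle-free graphs with large chromatic number: we take many disjoint examples and add a vertex for each way of making one choice in each of them. Here a new vertex is a module on which certain elements have no fixed vectors. To reach the constant $3$, we must add three levels of vertices for the price of one exponential increase in size.

\begin{definition}
A \emph{test} for a group $G$ is a triple $(Q,T,\theta)$, where $Q$ is a quotient of $G$ and $\theta$ is a complex linear character of a subgroup $T\leq Q$. Its \emph{order} is $|Q|$ and its \emph{degree} is $|Q:T|$. The test \emph{catches} $g\in G$ if $g$ fixes no nonzero vector of $\Ind_T^Q\theta$.
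\end{definition}

A test that catches a power of $g$ also catches $g$. If $(Q_i,T_i,\theta_i)$ are tests for groups $G_i$ of pairwise coprime orders, their \emph{product} $(\prod Q_i,\prod T_i,\prod\theta_i)$ is a test for $\prod G_i$, whose module is the tensor product of theirs. Each $g_i$ is a power of the tuple $(g_i)_i$. So the product catches the tuple as soon as one factor catches its entry.

If $p\equiv1\pmod{|Q|}$ is prime, we can embed the $|Q|$th roots of unity in $\F_p^\times$ and form $\Ind_T^Q\theta$ over $\F_p$. We call this the \emph{$\F_p$-module of the test}. A monomial matrix fixes a nonzero vector exactly when the product of its entries along some cycle is $1$. Hence an element that is caught has no nonzero fixed vector in the $\F_p$-module either.

We also need a supply of primes that are not too large.

\begin{lemmaN}\label{linnik}
Let $z\geq2$, let $M\leq z$ be a positive integer, and let $E$ be a set of at most $z$ primes. Then there is a prime $p\notin E$ with $p\equiv1\pmod M$ and $p\leq z^{O(1)}$.
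\end{lemmaN}

\begin{proof}
Choose a prime $\ell$ with $z+1<\ell\leq2z+2$. Then $\ell\nmid M$, and some nonzero residue class $a$ modulo $\ell$ contains no member of $E$. Linnik's theorem \cite{Linnik} states that the least prime in a reduced residue class modulo $q\geq2$ is at most $q^{O(1)}$. Apply it to the class modulo $M\ell$ that is $1$ modulo $M$ and $a$ modulo $\ell$.
\end{proof}

For the rest of the section fix $n\geq2$, and put
\[
m=4n^3,\qquad \eta=\frac1{2n^2}.
\]
Consider the rooted tree in which the root has height $n$, each vertex of height $h>1$ has $m$ children of height $h-1$, and the vertices of height $1$ are leaves. It has at most $m^n\leq2^m$ vertices. Treating its vertices in order of increasing height, we attach to each vertex $x$ the following data.
\begin{itemize}
\item A set $\pi_x$ of primes not used before, with a probability measure $\mu_x$.
\item For each $p\in\pi_x$, a quotient $K_p$ of $H_x=\prod_yG_y$ and a nonzero $\F_pK_p$-module $V_p$. Here and below, $y$ runs over the children of $x$.
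\item The group $G_x=\bigl(\prod_{p\in\pi_x}V_p\bigr)\rtimes H_x$ and the measure $w_x=\mu_x+\frac1m\sum_yw_y$ on $\pi(G_x)$. The total mass of $w_x$ is the height of $x$.
\item A random test $\tau_x$ for $G_x$, with finitely many outcomes.
\end{itemize}
In every case $p$ will be the least unused prime with $p\equiv1\pmod{2n^2|K_p|}$, so that $|K_p|/p<\eta$. We put $L_p=V_p\rtimes K_p$. For each $p\in\pi(G_x)$, the group $V_p$ is a Sylow $p$-subgroup of $G_x$, and $L_p$ is a quotient of $G_x$ by a $p'$-subgroup.

\medskip\noindent\emph{The groups.}
If $x$ is a leaf, then $\pi_x$ consists of one prime $p$, with $K_p=1$ and $V_p=\F_p$. Suppose that $x$ has height $h>1$. Draw the tests $\tau_y$ independently. Each outcome $\omega$ of these random choices determines a product test for $H_x$.

If $h\not\equiv2\pmod3$, introduce one prime $p$ for each outcome $\omega$, with $\mu_x(p)=\Pr(\omega)$. Let $K_p$ be the quotient of $H_x$ in the product test, and let $V_p$ be the $\F_p$-module of that test.

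If $h\equiv2\pmod3$, let $\Delta$ be the largest degree of a product test that occurs, and let $r$ be least with $2^r\geq\Delta^2/\eta^2$. Introduce a prime $q=q(\omega,I)$ for each outcome $\omega$ and each subset $I\subseteq\{1,\dots,r\}$. Put $\mu_x(q)=2^{-r}\Pr(\omega)$, and define $K_q$ and $V_q$ from $\omega$ as before.

\medskip\noindent\emph{The random tests.}
The \emph{simple test at $p$} is $(L_p,V_p,\lambda)$, with $\lambda$ uniformly random in $\widehat{V_p}$. Its degree is $|K_p|$. If $x$ has height $h$, we draw $\tau_x$ by choosing $p\in\pi(G_x)$ with probability $w_x(p)/h$ and then taking the simple test at $p$. There is one exception. If $h\equiv2\pmod3$, then the total probability $1/h$ of the primes in $\pi_x$ is given instead to the \emph{compound test}, which we now define.

Let $h\equiv2\pmod3$. The tests $\tau_y$ of the children are then all simple. For a tuple $\bp=(p_y)_y$ of primes chosen by them, put
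\[
A=\prod_yV_{p_y},\qquad R=\prod_yK_{p_y},\qquad K=A\rtimes R.
\]
An outcome $\omega$ is a pair $(\bp,\nu)$ with $\nu\in\widehat A$, and $\nu$ is uniform once $\bp$ is given. The product test is $(K,A,\nu)$, so $|R|\leq\Delta$. For $q=q(\bp,\nu,I)$, the module $V_q$ has a basis $(b_s)_{s\in R}$ with
\[
s'b_s=b_{s's}\quad(s'\in R),\qquad ab_s={}^s\nu(a)\,b_s\quad(a\in A),
\]
where ${}^s\nu(a)=\nu(s^{-1}as)$ is read in $\F_q$. We write $v(s)$ for the coefficient of $b_s$ in $v\in V_q$.

To draw the compound test, first choose $\bp$ with the distribution it has in $\omega$. Then choose $\alpha_0,\dots,\alpha_r\in\widehat A$, and an element $s_I\in R$ for each $I\subseteq\{1,\dots,r\}$, all uniformly and independently. Define $\lambda_I$, $\nu_I$ and $q_I$ by
\[
\lambda_I=\alpha_0\prod_{i\in I}\alpha_i,\qquad {}^{s_I}\nu_I=\lambda_I,\qquad q_I=q(\bp,\nu_I,I).
\]
The primes $q_I$ are distinct. Put $W=\prod_IV_{q_I}$, so that $W\rtimes K$ is a quotient of $G_x$, and define $\psi\in\widehat W$ by
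\[
\psi\bigl((u_I)_I\bigr)=\prod_I\zeta_I^{\,u_I(s_I)},
\]
where $\zeta_I$ is a fixed primitive complex $q_I$th root of unity. An element $a\in A$ multiplies the coordinate $u_I(s_I)$ by $\lambda_I(a)$. Hence $S=\bigcap_{i=0}^r\ker\alpha_i$ fixes $\psi$, and $\psi$ extends to a linear character $\theta$ of $W\rtimes S$ that is trivial on $S$. The compound test is $(W\rtimes K,\,W\rtimes S,\,\theta)$. Its degree is
\begin{equation}\label{degree}
|R|\,|A:S|\leq\Delta\Bigl(\prod_yp_y\Bigr)^{r+1}.
\end{equation}
This completes the construction.

\medskip
The simple tests at the primes $q_I$ have degree $|K|$, which can be exponentially larger than the bound in \eqref{degree}. The next lemma shows that the compound test is just as effective. It uses the pairwise independence of subset sums, a familiar device from derandomization.

\begin{lemmaN}\label{compound}
Let $x$ have height congruent to $2$ modulo $3$, and let $g\in G_x$. Then the compound test catches $g$ with probability at least $\mu_x(\pi(g))-\eta$.
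\end{lemmaN}

\begin{proof}
Let $v=(v_q)_{q\in\pi_x}$ be the $\pi_x$-part of $g$. It is a power of $g$, and $v_q\neq0$ exactly when $q\in\pi(g)$. Its image in $W\rtimes K$ is $u=(v_{q_I})_I\in W$. The eigenvalues of $u$ on the module of the test are the numbers $\psi(s^{-1}a^{-1}\cdot u)$ with $s\in R$ and $a\in A$. The coordinate of $s^{-1}a^{-1}\cdot v_{q_I}$ at $s_I$ is $v_{q_I}(ss_I)$ times a nonzero scalar. Since the $q_I$ are distinct primes, the test catches $g$ provided that
\[
Z_s:=\bigl|\{I:v_{q_I}(ss_I)\neq0\}\bigr|
\]
is positive for every $s\in R$.

Condition on $\bp$, and let $\delta$ be the proportion of pairs $(\nu,I)$ with $q(\bp,\nu,I)\in\pi(g)$. The mean of $\delta$ over $\bp$ is $\mu_x(\pi(g))$. So it suffices to show that the conditional probability of catching $g$ is at least $\delta-\eta$, and we may assume that $\delta\geq\eta$.

Suppose that $i\in I\setminus J$. When the other $\alpha_j$ are fixed, the map $(\alpha_0,\alpha_i)\mapsto(\lambda_I,\lambda_J)$ is a permutation of $\widehat A\times\widehat A$. Thus the pairs $(\lambda_I,s_I)$ are uniform in $\widehat A\times R$ and pairwise independent, and the same is then true of the pairs $(\nu_I,s_I)$. So $Z_s$ is a sum of pairwise independent indicator variables, and its variance is at most its mean. Every nonzero $v_q$ has a nonzero coordinate, so the mean is at least $2^r\delta/|R|$. By Chebyshev's inequality,
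\[
\Pr(Z_s=0\text{ for some }s\in R)\leq\frac{|R|^2}{2^r\delta}\leq\frac{\eta^2}{\delta}\leq\eta.
\]
Hence $g$ is caught with conditional probability at least $1-\eta\geq\delta-\eta$.
\end{proof}

\begin{lemmaN}\label{catch}
If $x$ has height $h$ and $g\in G_x$, then $\tau_x$ catches $g$ with probability at least $w_x(\pi(g))/h-\eta$.
\end{lemmaN}

\begin{proof}
If $p\in\pi(g)$, then some power of $g$ maps to a nontrivial element $v$ of $V_p\leq L_p$. The eigenvalues of $v$ in the simple test at $p$ are the values of $\lambda$ on the $K_p$-conjugates of $v$, and each of these equals $1$ with probability $1/p$. So this test catches $g$ with probability at least $1-|K_p|/p>1-\eta$. Now average over the choice made in $\tau_x$, using Lemma \ref{compound} for the compound test.
\end{proof}

It follows that an element with noticeable weight at the earlier levels has almost none at the next one.

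\begin{propositionN}\label{weights}
If $x$ has height $h$ and $g\in G_x$, then $w_x(\pi(g))\leq1+1/n+h/n^2$.
\end{propositionN}

\begin{proof}
This is clear for leaves, so let $h>1$. Let $g_y$ be the image of $g$ in $G_y$. The kernel of $G_x\to G_y$ has order prime to $|G_y|$, so $\pi(g)\cap\pi(G_y)=\pi(g_y)$. Thus
\[
w_x(\pi(g))=\mu_x(\pi(g))+\overline w,\qquad\text{where }\overline w=\frac1m\sum_yw_y(\pi(g_y)).
\]
If $\overline w\leq1/n$ we are done, so assume that $\overline w>1/n$.

If $p\in\pi_x\cap\pi(g)$, then the $p$-part of $g$ is a nonzero vector of $V_p$ fixed by $(g_y)_y$. So in the outcome $\omega$ that gave rise to $p$, no test $\tau_y$ catches $g_y$. The primes arising from $\omega$ have total measure $\Pr(\omega)$, and the $\tau_y$ are independent. By Lemma \ref{catch},
\[
\mu_x(\pi(g))\leq\prod_y\exp\Bigl(\eta-\frac{w_y(\pi(g_y))}{h-1}\Bigr)
\leq\exp\Bigl(m\eta-\frac m{n^2}\Bigr)=e^{-2n}\leq\frac1{n^2}.
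\]
By induction $\overline w\leq1+1/n+(h-1)/n^2$, and the result follows.
\end{proof}

It remains to count the primes. By the height of a prime we mean the height of the vertex at which it was introduced.

\begin{propositionN}\label{size}
The number $N$ of primes used in the construction satisfies $\log^*N\leq n/3+\log^*n+O(1)$.
\end{propositionN}

\begin{proof}
Say that a number $B\geq2^m$ \emph{bounds stage $t$} if there are at most $B$ primes of height at most $3t$, and $|L_p|\leq B$ for each of them. Thus $B_0=2^m$ bounds stage $0$.

Suppose that $B$ bounds stage $t$. Call a quantity \emph{small} if it is at most $2^{(\log B)^{O(1)}}$, and \emph{moderate} if its logarithm is small. The implied constants will not depend on $n$ or $t$. A product of $(\log B)^{O(1)}$ small numbers is small, and a product of a small number of moderate numbers is moderate. Note that $2n^2\leq m\leq\log B$ and that the tree has at most $B$ vertices. We examine the next three heights, as far as they exist.

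\emph{Height $3t+1$.} Each child has at most $B^2$ possible tests, all simple and of order at most $B$. So the number of new primes is small, and $|K_p|$ and $\dim V_p$ are small for each of them. This is also true of the leaves, when $t=0$. By Lemma \ref{linnik} each new prime $p$ is small, and so $|L_p|$ is moderate. Consequently there are only a moderate number of simple tests at primes of height at most $3t+1$, and each has small degree and moderate order.

\emph{Height $3t+2$.} By the last sentence, there are a moderate number of outcomes $\omega$, and each product test has small degree and moderate order. Hence $\Delta$ and $2^r$ are small, and $r\leq(\log B)^{O(1)}$. The number of new primes $q$ is moderate, each is moderate by Lemma \ref{linnik}, and $\dim V_q$ is small. Thus $|L_q|$ is moderate.

A compound test has order $|K|\prod_I|V_{q_I}|$, which is moderate. Its degree is small by \eqref{degree}, because the primes $p_y$ have height at most $3t+1$ and so are small. The number of tuples $\bp$ is small, and for each of them the number $|A|^{r+1}|R|^{2^r}$ of further choices is moderate. So at this height too, $\tau_x$ has a moderate number of outcomes, each of small degree and moderate order.

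\emph{Height $3t+3$.} As at the previous height, there are a moderate number of outcomes $\omega$, and each product test has small degree and moderate order. So the number of new primes $p$ is moderate, and so are $p$ and $|L_p|$ for each of them.

We conclude that there is an absolute integer $c\geq1$ such that the numbers $B_t$ defined by $\log\log B_{t+1}=(\log B_t)^c$ bound the successive stages. Put $\beta_t=2c\log\log B_t$. Then $\beta_t\geq2c$, so
\[
\beta_{t+1}=2c\cdot2^{\beta_t/2}\leq2^{\beta_t}.
\]
Since $\beta_0=2c\log m$, we obtain $\log^*B_t\leq\log^*\beta_t+2\leq t+\log^*n+O(1)$. Finally, $N\leq B_t$ for $t=\lceil n/3\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $G=G_x$ with the weights $w_x$, where $x$ is the root. The group $G$ is solvable and its Sylow subgroups are elementary abelian. Propositions \ref{weights} and \ref{size} give the stated bounds. A covering of $\pi(G)$ by faces has at least $n/(1+2/n)>n-2$ members.
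\end{proof}

\begin{proof}[Proof of Corollary \ref{main}]
The second maximum is at most the first, which is at most $3\log^*k+37$ by Theorem \ref{upper}. Conversely, let $\ell=\log^*k$ be large and take $n=3(\ell-\log^*\ell-C)$, where $C$ is a sufficiently large absolute integer. The group of Theorem \ref{lower} has $\log^*|\pi(G)|<\ell$, so $|\pi(G)|<k$. It also has $d(G)\geq3\ell-3\log^*\ell-3C-1$.
\end{proof}

The same groups show that the prime complex alone can force a long Fitting series.

\begin{corollaryN}\label{fitting}
For every $h$ there is a solvable group $G$ such that every solvable group with prime complex isomorphic to that of $G$ has Fitting length at least $h$.
\end{corollaryN}

\begin{proof}
The primes dividing the order of a nilpotent section form a face. So the Fitting length of a solvable group $H$ is at least $d(H)$, which depends only on the prime complex. Apply Theorem \ref{lower} with $n=h+1$.
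\end{proof}

\section{Prime Powers.}

In this section we prove Theorem \ref{spectra}, which explains why Theorems \ref{old} and \ref{upper} are statements about primes and not about prime powers. The wreath product $C_m\wr C_{n_i}$ contains an element of order $mn_i$. We twist these wreath products over a common top group so that no element can draw on two of them at once.

\begin{proof}[Proof of Theorem \ref{spectra}]
Put $e=n^{s+1}$, and let $\xi$ be a primitive complex $e$th root of unity. For $1\leq i\leq s$, let $\Lambda_i$ be the group ring over $\Z[\xi]$ of a cyclic group $\langle z_i\rangle$ of order $n_i$, and let $F_i$ be the additive group of $\Lambda_i/m\Lambda_i$. Let $T=(\Z/e\Z)^2$, and let $t=(u,v)\in T$ act on $F_i$ as multiplication by
\[
t_i=\xi^{v-iu}z_i^{\,u}.
\]
We show that the metabelian group $G=(F_1\times\dots\times F_s)\rtimes T$ is as required.

Let $g=(f_1,\dots,f_s;t)$. Since $e\mid m$, the element $g^m$ lies in $\prod F_i$, and its $i$th component is $(1+t_i+\dots+t_i^{m-1})f_i$. Let $d_i$ be the order of $z_i^u$, which divides $n_i$. Then $\zeta_i=t_i^{d_i}=\xi^{d_i(v-iu)}$ is a complex number with $\zeta_i^{m/d_i}=1$, and
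\[
\sum_{j=0}^{m-1}t_i^{\,j}=\Bigl(\sum_{j=0}^{d_i-1}t_i^{\,j}\Bigr)\Bigl(\sum_{j=0}^{m/d_i-1}\zeta_i^{\,j}\Bigr).
\]
The last factor is $m/d_i$ if $\zeta_i=1$, and it is $0$ otherwise. So the $i$th component of $g^m$ has order dividing $d_i$, and it is trivial unless $d_i>1$ and $\zeta_i=1$.

Suppose that the components at two indices $i\neq j$ are both nontrivial. Then $e$ divides $n(v-iu)$ and $n(v-ju)$, so $n^s$ divides $(i-j)u$. No prime divides $i-j$ to a power greater than $s-1$, and hence $n\mid u$. But then $d_i=1$, a contradiction. Thus $g^m$ has at most one nontrivial component, and the order of $g$ divides some $mn_i$.

Conversely, fix $i$. Take $t=(1,i)$, so that $t_i=z_i$, and let $f_i=1$ and $f_j=0$ for $j\neq i$. If $g^l=1$ then $e\mid l$. When $e\mid l$, the element $g^l$ equals $(l/n_i)(1+z_i+\dots+z_i^{n_i-1})\in F_i$, which is zero exactly when $mn_i\mid l$. So $g$ has order $mn_i$.
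\end{proof}

\begin{remark}
Let $n_1,\dots,n_s$ be distinct primes and let $m=n^{s+1}$. Then $|\pi(G)|=s$, and no element order is divisible by the full $p$-part of the exponent of $G$ for two different primes $p$. So $s$ element orders are needed to obtain the exponent as a least common multiple, whereas $3\log^*s+37$ always suffice to account for its prime divisors.
\end{remark}

\end{document}
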